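\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Quantum dynamics and singularities of the Szekeres system for normalizable states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the time-dependent quantum Szekeres system for every normalizable state and every cosmological constant, and we find all unitary evolutions that respect its generalized symmetry. Under each of them, $\rho+6E$ and $\theta+3\sigma$ have exactly classical statistics. The absence of quantum corrections, known so far for single modes, thus holds for these two observables in all states. It fails for the Bohmian trajectories. For a dense class of wave packets we give a necessary and sufficient condition for the trajectories to reach the singularity. They reach it with the Kasner exponents, but with the Weyl scalar enhanced by an explicit quantum factor. Among the packets related by the symmetry to a classically singular one, at most one avoids the singularity. An evolution that avoids it for all packets exists, and any such evolution must break the symmetry.
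\end{abstract}

\noindent\textit{Keywords:} Szekeres system; Silent universe; Self-adjoint extensions; Bohmian mechanics; Singularities

\section{Introduction}

The subject of this work is the quantum evolution of the Szekeres spacetimes \cite{Sz},
\begin{equation}
ds^2=-dt^2+e^{2\alpha}dr^2+e^{2\beta}(dy^2+dz^2),
\end{equation}
in states of finite norm. Here $\alpha$ and $\beta$ may depend on all four coordinates. The source is irrotational dust and the magnetic Weyl tensor is zero, so each world line evolves on its own and the universe is called silent \cite{Bruni}. For a cosmological constant $\Lambda\in\R$, the density $\rho$, expansion $\theta$, shear $\sigma$ and electric Weyl scalar $E$ obey
\begin{subequations}\label{sys}
\begin{align}
\dot\rho&=-\theta\rho, &
\dot\theta&=-\tfrac13\theta^2-6\sigma^2-\tfrac12\rho+\Lambda,\\
\dot\sigma&=\sigma^2-\tfrac23\theta\sigma-E, &
\dot E&=-(\theta+3\sigma)E-\tfrac12\rho\sigma .
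\end{align}
\end{subequations}
As in the works discussed next, we quantize these equations on one world line and leave the spatial constraints aside.

Paliathanasis and Leach \cite{PL} found a point-like Lagrangian for \eqref{sys}, with a second integral $I$ due to a contact symmetry. Paliathanasis, Zampeli, Christodoulakis and Mustafa \cite{PZCM1,PZCM2} obtained the joint eigenfunctions of the Hamiltonian and $I$. Assuming that one value of $I$ dominates, they found a vanishing quantum potential and concluded that there are no quantum corrections. This was extended to $\Lambda\neq0$ in \cite{ZP}. In \cite{ZP,P21} a nonzero quantum potential was found in an asymptotic regime of special zero-energy solutions, and \cite{P21} deduced from it a shift of the Kasner exponents. Deformed commutators were considered in \cite{P25}. The wave functions used in \cite{PZCM1,PZCM2,ZP,P21} are stationary modes of infinite norm, and the self-adjointness of the Hamiltonian is not examined there.

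In other models, unitarity in a matter time often produces a bounce \cite{KS,GM}. With one degree of freedom, the reflecting boundary condition cancels the flux and keeps Bohmian trajectories off the singularity \cite{PS}. Singular Bohmian trajectories do occur with a massless scalar field \cite{FPS}.

Below we remove the single-mode assumption. Section 2 gives the exact evolution of all states (Result 1). Section 3 determines when Bohmian trajectories are singular (Result 2), computes their quantum correction (Result 3), and shows that the generalized symmetry obstructs singularity avoidance (Results 4 and 5). We borrow two ideas. Hamiltonians linear in one variable of each canonical pair contain a classical subsystem \cite{Koop,Sud,TC,Sil}, and Bohmian trajectories can be controlled by flux estimates \cite{BDGPZ,TT}. To our knowledge, neither has been applied to the Szekeres system.

\section{Classical and Quantum Dynamics}

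For $\rho+6E>0$ we use the variables of \cite{PL}, in the form given in \cite{ZP,P21}:
\begin{equation}\label{var}
\rho=\frac{6}{u^2(u-v)},\quad E=\frac{-v}{u^3(u-v)},\qquad
\rho+6E=\frac6{u^3},\quad \theta+3\sigma=\frac{3\dot u}{u}.
\end{equation}
The scale factors $e^\beta$ and $e^\alpha$ are proportional to $u$ and $u-v$. Set $W(u)=2/u+\Lambda u^2/3$ and $F=W'/2$. Then \eqref{sys} becomes $\ddot u=F(u)$, $\ddot v=F'(u)v$, with Lagrangian $\dot u\dot v+vF(u)$ and integrals
\begin{equation}
H=p_up_v-vF(u),\qquad I=p_v^2-W(u).
\end{equation}
The Hilbert space is $L^2((0,\infty)\times\R,du\,dv)$, as in \cite{PZCM1}. The shell crossing $v=u$ is regular for the reduced equations and is not treated as a boundary. By the singularity we mean $u=0$. The Hamiltonian is unconstrained, so states obey
\begin{equation}\label{schr}
i\partial_t\Psi=\left(-\partial_u\partial_v-vF(u)\right)\Psi .
\end{equation}
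We have set $\hbar=1$, which amounts to rescaling $v$.

Write $\Psi=(2\pi)^{-1/2}\int\varphi(t,u,k)e^{ikv}dk$, with $(u,k)\in M=(0,\infty)\times\R$. Then $\hat I$ is multiplication by $I=k^2-W(u)$, and \eqref{schr} becomes
\begin{equation}\label{transport}
\partial_t\varphi+Y\varphi=0,\qquad Y=k\,\partial_u+F(u)\,\partial_k .
\end{equation}
This is the Liouville equation of $\ddot u=F(u)$. We denote the area-preserving flow of $Y$ by $\Phi_t$, and the symmetric operator $-iY$ on $C_c^\infty(M)$ by $H_0$.

Since $k^2=I+W(u)$ grows at most like $u^2$ at large $u$, an orbit can leave $M$ in finite time only through $u=0$. For small $u$ it has $k=\pm\kappa$ and is separated from the singularity by a time $s$, where
\begin{equation}\label{kappa}
\kappa(u,I)=\sqrt{I+W(u)},\qquad
s(u,I)=\int_0^u\frac{du'}{\kappa(u',I)}=\frac{\sqrt2}{3}u^{3/2}\,(1+O(u)).
\end{equation}
For each $I\in\R$, exactly one orbit starts at $u=0$ and exactly one ends there. They are time reverses of each other, have the same duration $\ell(I)\le\infty$, and coincide if $\ell(I)<\infty$. Let $\tau_+$ be the time since the orbit through a point left $u=0$, and $\tau_-$ the time until it arrives there. Either is infinite if there is no such event. Where $\tau_\pm$ is finite, $(\tau_\pm,I)$ are coordinates and $du\,dk=\frac12d\tau_\pm dI$.

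Consider any self-adjoint extension $\tilde H$ of $H_0$, and let $t>0$. If $\chi\in C_c^\infty(\{\tau_->t\})$, then $\chi\circ\Phi_{-t'}$ stays in $C_c^\infty(M)$ and solves \eqref{transport} for $0\le t'\le t$. It therefore equals $e^{-it'\tilde H}\chi$. Taking scalar products with an arbitrary normalized state $\varphi_0$ gives
\begin{equation}\label{exact}
\varphi(t,\Phi_tz)=\varphi_0(z)\qquad\text{for almost every $z$ with }\tau_-(z)>t .
\end{equation}
By unitarity, the probability at time $t$ of the remaining set $\{\tau_+<t\}$, which has come out of the singularity, is
\begin{equation}
P_{\rm cl}(t)=\int_{\tau_-<t}|\varphi_0|^2\,du\,dk .
\end{equation}

Thus an extension can only decide what comes out of $u=0$. Near the singularity a solution of \eqref{transport} has the form
\begin{equation}\label{gpm}
\varphi(t,u,\pm\kappa)=g_\pm(t\mp s,I).
\end{equation}
We consider the matching rules
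\begin{subequations}
\begin{align}
H_\gamma:\quad & g_+(t,I)=e^{i\gamma(I)}g_-(t,I),\label{bc1}\\
H_*:\quad & g_+(t,I)=g_-(t,-I),\label{bc2}
\end{align}
\end{subequations}
where $\gamma$ is real and measurable. Each rule continues an orbit that ends at $u=0$ by one that starts there. Only finitely many collisions occur in a finite time, and the continued flow preserves $\frac12d\tau\,dI$. Transport along it, with the phase $e^{i\gamma}$ at each collision, is therefore a unitary group $U_t$. On $C_c^\infty(M)$ and for small $t$, it is composition with $\Phi_{-t}$. Hence it is strongly continuous, and its generator, $H_\gamma$ or $H_*$, extends $H_0$.

Clearly $H_\gamma$ commutes with the symmetry group $e^{-ic\hat I}$, $c\in\R$, and $H_*$ does not. To see that the $H_\gamma$ are the only extensions with this property, we solve $H_0^*\varphi=\pm i\varphi$, that is, $Y\varphi=\mp\varphi$. On $\{\tau_\pm=\infty\}$ a solution grows exponentially along an area-preserving semiflow, so it must vanish there to lie in $L^2$. The deficiency spaces therefore consist of the functions
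\begin{equation}
n(I)\,e^{-\tau_\pm},\qquad
\|ne^{-\tau_\pm}\|^2=\frac14\int|n|^2\left(1-e^{-2\ell}\right)dI .
\end{equation}
By von Neumann's theorem \cite{RS}, the self-adjoint extensions correspond to the unitary maps $V$ between these spaces. The domain is obtained by adding the vectors $ne^{-\tau_+}+(Vn)e^{-\tau_-}$ to that of $\bar H_0$. The group $e^{-ic\hat I}$ commutes with $H_0$, so it commutes with the extension exactly when it commutes with $V$. This means that $V$ is multiplication by a function $\omega(I)$ of modulus one.

The added vectors then have the value $n(1+e^{-\ell}\omega)$ where orbits start and $n(e^{-\ell}+\omega)$ where they end. They satisfy \eqref{bc1} with
\begin{equation}
e^{i\gamma}=\frac{1+e^{-\ell}\omega}{e^{-\ell}+\omega},
\end{equation}
and this formula is a bijection of the unit circle. Such a vector $\xi$ is smooth along the orbits and has $Y\xi\in L^2$. Integrating along the continued orbits gives $U_t\xi-\xi=-\int_0^tU_{t'}Y\xi\,dt'$, so $\xi$ is in the domain of $H_\gamma$. The extension is thus contained in $H_\gamma$, and the two are equal because both are self-adjoint.

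Finally, let $\tilde\Phi_t$ be the flow continued with unchanged $I$, and let $G$ be a bounded Borel function on $M$. Then $U_t^*G(\hat u,\hat p_v)U_t$ is multiplication by $G\circ\tilde\Phi_t$, since the phases cancel. In view of \eqref{var} we have shown the following.

\begin{result}
For every $\Lambda$, the self-adjoint extensions of $H_0$ that commute with $\hat I$ are exactly the operators $H_\gamma$. For each of them, the observables $\rho+6E$ and $\theta+3\sigma$ at all times form a commuting family. In every normalized state, their joint distribution is that of the classical flow $\tilde\Phi_t$ with initial density $|\varphi_0|^2$.
\end{result}

The modes of \cite{PZCM1,PZCM2,ZP} are the case $g_\pm\propto\delta(I-I_0)e^{-iht}$, which gives $\Psi\propto\kappa^{-1}e^{\pm i(\kappa v+hs)}$. On recollapsing orbits, \eqref{bc1} restricts their energy by $h\,\ell(I_0)+\gamma(I_0)\in2\pi\mathbb Z$.

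\section{Semiclassical analysis and probability}

In Bohm's theory \cite{Bohm}, $\Psi=\Omega e^{iS}$ has the quantum potential $Q=-\partial_u\partial_v\Omega/\Omega$ and guides the configuration by
\begin{equation}\label{guide}
(\dot u,\dot v)=(\partial_vS,\partial_uS)=\frac{J}{|\Psi|^2},\qquad
J=\left(\im\bar\Psi\partial_v\Psi,\ \im\bar\Psi\partial_u\Psi\right).
\end{equation}
Equation \eqref{schr} implies $\partial_t|\Psi|^2+\nabla\cdot J=0$. Initial points are distributed according to $|\Psi_0|^2$. We write $t_*$ for the future lifetime of a trajectory and $P(T)$ for the probability that $t_*<T$.

By a \emph{packet} we mean a normalized state with $\varphi_0\in C_c^\infty(M)$. Packets are dense among normalized states. Unless stated otherwise, the evolution is generated by $H_*$ or by $H_\gamma$ with smooth $\gamma$, and $t$ ranges over a bounded interval.

The passage through a collision is a translation in the variables $(\pm s,I)$, and $\varphi_0$ vanishes near $u=0$. Hence $\varphi$ and $g_\pm$ are smooth. They vanish unless $I$ lies in a compact set $K$, and $\varphi$ vanishes for large $u$. So $\Psi$ is smooth, and on $u\ge\delta>0$ it decays rapidly in $v$ together with its derivatives.

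\subsection{The current near the singularity}

Choose $u_0$ so that $1+uI/2+\Lambda u^3/6\ge1/2$ for $I\in K$ and $u\le u_0$. In this region put
\begin{equation}
w=v\sqrt{\frac u8},\qquad \phi=\frac{4w}{u},\qquad
\eta=\frac4u\left(\sqrt{1+\frac{uI}{2}+\frac{\Lambda u^3}{6}}-1\right).
\end{equation}
Then $\kappa v=\phi+w\eta$ and $|dk|=dI/2\kappa=\sqrt{u/8}\,\partial_I\eta\,dI$. Inserting \eqref{gpm} into the Fourier integral gives the exact formulas
\begin{subequations}\label{rep}
\begin{align}
\Psi&=\sqrt{u/8}\;\psi,\qquad \psi=e^{i\phi}A_++e^{-i\phi}A_-,\\
A_\pm(t,u,w)&=\frac1{\sqrt{2\pi}}\int g_\pm(t\mp s,I)\,e^{\pm iw\eta}\,\partial_I\eta\,dI .
\end{align}
\end{subequations}
The functions $\eta$ and $u^{-3/2}s$ are smooth up to $u=0$, where $\eta=I$, and $\partial_I\eta$ is bounded away from zero. So $A_\pm$ and their first derivatives extend continuously to $u=0$. Integration by parts in $\eta$ shows that they decay faster than any power of $w$, uniformly in $t$ and $u$. The boundary values are
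\begin{equation}\label{apm}
a_\pm(t,w)=\frac1{\sqrt{2\pi}}\int g_\pm(t,I)\,e^{\pm iwI}dI .
\end{equation}

In the coordinates $(t,u,w)$ the components of the current are $j^t=\sqrt{8/u}\,|\Psi|^2$, $j^u=\sqrt{8/u}\,J^u$ and $j^w=J^v+(w/2u)j^u$. We use
\[
\partial_v=\sqrt{u/8}\,\partial_w,\qquad \partial_u|_v=\partial_u+\frac{w}{2u}\,\partial_w,
\]
and the fact that $D=u\partial_u+w\partial_w$ annihilates $\phi$. This gives
\begin{subequations}\label{cur}
\begin{align}
j^t&=\sqrt{u/8}\,|\psi|^2,\\
j^u&=\tfrac12\left(|A_+|^2-|A_-|^2\right)
+\tfrac u8\im\left[\bar\psi\left(e^{i\phi}\partial_wA_++e^{-i\phi}\partial_wA_-\right)\right],\\
j^w&=\tfrac18\im\left[\bar\psi\left(e^{i\phi}DA_++e^{-i\phi}DA_-\right)\right].
\end{align}
\end{subequations}
Although the phase $\phi$ is singular, all three components are bounded and decay rapidly in $w$. Moreover
\begin{equation}\label{flux}
j^u=f+O(u),\qquad f(t,w)=\tfrac12\left(|a_+|^2-|a_-|^2\right),\qquad \int f\,dw=0,
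\end{equation}
where the last identity follows from Plancherel's theorem and the matching rule. Unitarity therefore cancels the total flux through the singularity, but it need not cancel the local flux $f$.

Suppose that $f(t_1,w_1)\ne0$. In a small box around $(t,u,w)=(t_1,0,w_1)$, $j^u$ is bounded away from zero, so $\Psi$ has no nodes there. The trajectories in the box are graphs over $u$ with bounded slopes
\begin{equation}\label{slopes}
\frac{dt}{du}=\frac{j^t}{j^u},\qquad \frac{dw}{du}=\frac{j^w}{j^u}.
\end{equation}
Hence all trajectories that at time $t_1$ are close enough to $(0,w_1)$ meet $u=0$ within a short time. They meet it in the future if $f<0$ and in the past if $f>0$.

\subsection{The probability of the singularity}

By the continuity equation, the trajectories that survive until time $t$ are distributed according to $|\Psi_t|^2$, restricted to the open set that they occupy. Let $G$ be a $C^1$ function and $m\ge0$ a weight, both functions of $(t,u,v)$. With $[\,\cdot\,]_+$ denoting the positive part, it follows as in \cite{BDGPZ,TT} that
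\begin{equation}\label{est}
\mathbb E\int_0^{\min(t_*,T)}m\left[\frac{dG}{dt}\right]_+dt
\le\int_0^T\!\!\iint m\left[\,|\Psi|^2\partial_tG+J\cdot\nabla G\,\right]_+du\,dv\,dt .
\end{equation}
Applied to $\pm G$, this bounds the mean total variation of $G$.

Consider the trajectories with $t_*<T$. The component $J^u$ is integrable, by \eqref{cur} near $u=0$ and by rapid decay elsewhere. So almost surely $u$ has finite variation and a limit $u_*$ as $t\to t_*$.

Next take $G=v$ and $G=\log|\Psi|$, with $m$ the indicator of $\{u\ge\delta,\ \Psi\ne0\}$. The integrands are bounded by $|J^v|$ and by $|\Psi||\partial_t\Psi|+2|\partial_u\Psi||\partial_v\Psi|$, which are integrable there. If $u_*>0$, then almost surely $v$ and $\log|\Psi|$ have finite limits. The trajectory could then be continued, contrary to the definition of $t_*$. Thus $u_*=0$ almost surely. Since $j^w$ is integrable on $u<u_0$, the coordinate $w$ also has a finite limit $w_*$.

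Now take $G=\chi_\epsilon(u)$, decreasing from $1$ at $u\le\epsilon$ to $0$ at $u\ge2\epsilon$, and let $m=m(t,w)$ be continuous with compact support. As $\epsilon\to0$, a trajectory ending at $(t_*,0,w_*)$ contributes at least $m(t_*,w_*)-o(1)$ to the time integral on the left of \eqref{est}. The right side tends to $\iint m\,[-f]_+\,dt\,dw$. By Fatou's lemma,
\begin{equation}\label{law}
\mathrm{Prob}\left(t_*\in dt,\ w_*\in dw\right)\le[-f(t,w)]_+\,dt\,dw .
\end{equation}

Conversely, suppose that $f\not\equiv0$ on $(0,T)\times\R$. By \eqref{flux}, $f$ is positive at some $(t_1,w_1)$ with $0<t_1<T$. By \eqref{slopes}, there is then an open set of positive $|\Psi_{t_1}|^2$ measure whose trajectories left $u=0$ after $t=0$. No trajectory starting at $t=0$ can occupy this set. The survivors at time $t_1$ therefore carry probability less than one, and $P(T)>0$.

\begin{result}
Almost every trajectory of a packet either exists for all $t>0$ or reaches $u=0$ in finite time. The probability of reaching it before $T$ satisfies
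\begin{equation}
P(T)\le\frac14\int_0^T\!\!\int\Big|\,|a_+|^2-|a_-|^2\Big|\,dw\,dt .
\end{equation}
It is zero if and only if $|a_+|=|a_-|$ on $(0,T)\times\R$.
\end{result}

\subsection{The quantum correction at the singularity}

By \eqref{law}, almost every singular trajectory has $f(t_*,w_*)<0$ and $w_*\neq0$. It also has $a_+(t_*,w_*)\ne0$. Indeed, whenever $f(t,\cdot)\not\equiv0$, the function $a_+(t,\cdot)$ is entire and has the same nonzero norm as $a_-(t,\cdot)$, so its zeros are isolated. Therefore
\begin{equation}\label{q}
q=\left.\frac{|a_-|^2-|a_+|^2}{|a_-|^2+|a_+|^2}\right|_{(t_*,w_*)}
\qquad\text{satisfies}\qquad 0<q<1 .
\end{equation}

Along such a trajectory the slopes \eqref{slopes} are bounded. Hence $w=w_*+O(u)$ and $A_\pm=a_\pm(t_*,w_*)+O(u)$, and
\begin{equation}\label{tint}
t_*-t=\int_0^u\sqrt{\frac{u'}{8}}\left(
\frac{|a_+|^2+|a_-|^2+2\re\left(a_+\bar a_-e^{2i\phi}\right)}{\frac12\left(|a_-|^2-|a_+|^2\right)}+O(u')\right)du' .
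\end{equation}
Also $d\phi/du=-4w_*u^{-2}(1+O(u))$, so that
\[
e^{2i\phi}=\frac{iu^2}{8w_*}\,\frac{d}{du}e^{2i\phi}+O(u).
\]
One integration by parts shows that the interference term in \eqref{tint} contributes $O(u^{5/2})$. We obtain
\[
t_*-t=\frac{\sqrt2}{3q}\,u^{3/2}\,(1+O(u)),
\]
whereas by \eqref{kappa} every classical solution has this form with $q=1$. Substituting $v=w\sqrt{8/u}$ in \eqref{var} gives the following.

\begin{result}
On almost every singular trajectory of a packet, the scale factors $u$ and $|u-v|$ behave as $(t_*-t)^{2/3}$ and $(t_*-t)^{-1/3}$. Up to relative errors $O((t_*-t)^{2/3})$,
\begin{equation}
E=\frac{1}{q^2}\,\frac{2}{9(t_*-t)^2},\qquad
\rho=-\frac{1}{q\,w_*\,(t_*-t)},
\end{equation}
with $q$ given by \eqref{q}. In particular, $E$ exceeds its classical Kasner value by the factor $q^{-2}>1$.
\end{result}

So almost no singular trajectory solves \eqref{sys}, even at leading order. This does not conflict with Result 1, because the Bohmian velocity $\dot u$ is not a value of $\hat p_v$. It averages over the incoming and outgoing waves.

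\subsection{The role of the generalized symmetry}

Let the evolution be generated by $H_\gamma$, and let $\Psi^c=e^{-ic\hat I}\Psi$. These states are packets with a common $|\varphi_0|$, and hence a common $P_{\rm cl}$. We denote their singularity probability by $P^c(T)$.

The symmetry multiplies $g_\pm$ by $e^{-icI}$. By \eqref{apm} it shifts the two boundary waves in opposite directions:
\begin{equation}
a^c_\pm(t,w)=a_\pm(t,w\mp c).
\end{equation}
The flux of $\Psi^c$ thus vanishes for $0<t<T$ only if $|a_+(t,w)|=|a_-(t,w+2c)|$ for these times. If this holds for two values of $c$, then $|a_-(t,\cdot)|$ is periodic and square integrable, hence zero. In that case $g_-=0$ for $0<t<T$, and $P_{\rm cl}(T)=0$.

It follows that if $P_{\rm cl}(T)>0$, the flux vanishes for at most one $c$. This exception can occur: for $\gamma=0$ and real $\varphi_0$ we have $a_+=\bar a_-$.

We now let $|c|\to\infty$. Put $v=2cx$ and complete the square in the Fourier integral, as for free spreading. Then
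\begin{equation}
\Psi^c=(2ic)^{-1/2}e^{ic\left(W(u)+x^2\right)}\,\Theta_c(t,u,x),\qquad
\Theta_c=e^{-i\partial_x^2/4c}\varphi(t,u,x).
\end{equation}
The exponential prefactor is one of the zero-energy solutions of \cite{ZP,P21}. The Fourier multiplier obeys $|e^{i\xi^2/4c}-1|\le\xi^2/4|c|$. Hence $\Theta_c=\varphi+O(1/c)$ on $u\ge\delta$, with all derivatives, uniformly and in $L^2$.

In the coordinates $(u,x)$ the probability density is $|\Theta_c|^2$, and \eqref{guide} reads
\begin{equation}\label{guidec}
\dot u=x+\frac1{2c}\im\frac{\partial_x\Theta_c}{\Theta_c},\qquad
\dot x=F(u)+\frac1{2c}\im\frac{\partial_u\Theta_c}{\Theta_c}.
\end{equation}
Fix an initial point $z=(u,x)$ with $\varphi_0(z)\ne0$. By \eqref{exact}, $\varphi$ is constant along $\Phi_tz$. For large $|c|$, $\Theta_c$ is therefore bounded away from zero near any compact segment of this orbit. Gronwall's inequality shows that the trajectory stays within $O(1/c)$ of $\Phi_tz$ on that segment.

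The initial densities converge in $L^1$, and the points with $\tau_->T$ survive for large $|c|$. Dominated convergence gives $\limsup P^c(T)\le P_{\rm cl}(T)$.

For the opposite inequality, fix $\epsilon<u_0/2$. By the same convergence, the trajectory enters $\{u<\epsilon,\ x<0\}$ before time $T$ with probability at least $P_{\rm cl}(T)-o(1)$. To survive until $T$, it must then do one of three things.
\begin{enumerate}
\item[(a)] \emph{It lies in $u<2\epsilon$ at time $T$.} This has probability at most $\int_{u<2\epsilon}|\varphi(T)|^2$, which is independent of $c$ and tends to zero with $\epsilon$.

\item[(b)] \emph{It climbs from $u=\epsilon$ to $u=2\epsilon$ within $x<0$.} In this region, \eqref{guidec} gives $|\Theta_c|^2[\dot u]_+\le|\Theta_c||\partial_x\Theta_c|/2|c|$. By \eqref{est} with $G=u/\epsilon$, the probability is $O(1/c)$ for fixed $\epsilon$.

\item[(c)] \emph{It reaches $v=0$ within $u\le2\epsilon$.} Apply \eqref{est} to $G=\pm v/\delta$ on a strip of width $\delta$ along $v=0$, cut off at $u=\delta'$. Let $\delta\to0$ and then $\delta'\to0$. This bounds the probability by $\int_0^T\!\int_0^{2\epsilon}|J^v(t,u,0)|\,du\,dt$. On $v=0$ we have $J^v=j^w$. By \eqref{rep}, the functions $A_\pm^c$ and $u\partial_uA_\pm^c$ at $w=0$ are integrals of $e^{-icI}$ against smooth compactly supported functions of $I$, with bounds uniform in $t$ and $u$. They are $O(1/c)$, so by \eqref{cur} this probability tends to zero.
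\end{enumerate}
Letting $|c|\to\infty$ and then $\epsilon\to0$ gives $\liminf P^c(T)\ge P_{\rm cl}(T)$.

The same estimates control the sign of $\rho$. A classical orbit that starts with $k<0$ and reaches $u=0$ has $k<0$ throughout, since a turning point would reflect it. The nearby Bohmian trajectory has $x<0$ until it enters $u<\epsilon$. It keeps $x<0$ afterwards unless (b) or (c) occurs. For $c>0$ this means $v<0<u$, and so $\rho>0$.

\begin{result}
Let $\gamma$ be smooth and let $\Psi$ be a packet with $P_{\rm cl}(T)>0$. Then $P^c(T)>0$ for all real $c$ with at most one exception, and
\begin{equation}
\lim_{|c|\to\infty}P^c(T)=P_{\rm cl}(T).
\end{equation}
If $\varphi_0$ is supported in $\{k<0,\ \tau_-<T\}$, then with probability tending to one as $c\to+\infty$, the trajectory keeps $\rho>0$ and ends at the singularity before $T$.
\end{result}

The existence of singular trajectories does not require smooth $\gamma$. For measurable $\gamma$ and bounded $t$, $g_\pm$ is a finite sum of terms $e^{in\gamma(I)}$ times smooth functions supported in $I\in K$. The amplitudes $A_\pm$ in \eqref{rep} are still smooth for $u>0$, and they are $C^1$ up to $u=0$. Equations \eqref{cur}--\eqref{slopes} remain valid locally in $w$, and the periodicity argument uses only $a_\pm\in L^2$. So if $P_{\rm cl}(T)>0$, then for all $c$ but at most one, the flux of $\Psi^c$ is negative somewhere in $(0,T)\times\R$. The box argument then produces singular trajectories.

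For $H_*$ the situation is the opposite. Equations \eqref{bc2} and \eqref{apm} give $a_+=a_-$ for every packet. Result 2 and its time reverse then apply with $f\equiv0$.

\begin{result}
For every $\Lambda$ and every self-adjoint Hamiltonian that extends $H_0$ and commutes with $\hat I$, there are packets for which, at some time, a set of configurations of positive probability runs into the singularity in finite time. For the self-adjoint Hamiltonian $H_*$, which reverses the sign of $I$ at $u=0$, almost every trajectory of every packet exists for all $t\in\R$.
\end{result}

\section{Conclusions}

We have replaced the single-mode analysis of the quantum Szekeres system by an exact solution for all normalizable states and all $\Lambda$. The evolutions compatible with the generalized symmetry are labelled by one phase function. For each of them, the conclusion of \cite{PZCM1,PZCM2} that quantum corrections are absent holds for the statistics of $\rho+6E$ and $\theta+3\sigma$, with no assumption that the state is peaked.

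That conclusion does not extend to the Bohmian trajectories of wave packets. Almost every singular trajectory carries a leading-order correction, fixed by the imbalance of the incoming and outgoing waves. The correction changes the coefficient of the Weyl scalar and leaves the Kasner exponents intact, in contrast with the shift found in \cite{P21} for a mode of infinite norm. Unitarity alone does not remove the singularity, because it cancels only the integrated flux. The local flux can be cancelled for all packets, but only by giving up the conservation of $I$.

These statements concern the reduced model on one world line. In Section 3, $\rho$ and $E$ are the functions \eqref{var} of the Bohmian configuration; we have not constructed a quantum-corrected spacetime metric. Imposing the spatial constraints, and treating the shell crossing as a boundary, remain open problems.

\begin{thebibliography}{99}
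\bibitem{Sz} P. Szekeres, Commun. Math. Phys. \textbf{41}, 55 (1975).
\bibitem{Bruni} M. Bruni, S. Matarrese and O. Pantano, Astrophys. J. \textbf{445}, 958 (1995).
\bibitem{PL} A. Paliathanasis and P. G. L. Leach, Phys. Lett. A \textbf{381}, 1277 (2017).
\bibitem{PZCM1} A. Paliathanasis, A. Zampeli, T. Christodoulakis and M. T. Mustafa, \emph{Quantization of the Szekeres system}, arXiv:1801.01276.
\bibitem{PZCM2} A. Paliathanasis, A. Zampeli, T. Christodoulakis and M. T. Mustafa, \emph{Quantization of the Szekeres spacetime through generalized symmetries}, arXiv:2012.07075.
\bibitem{ZP} A. Zampeli and A. Paliathanasis, \emph{Quantization of inhomogeneous spacetimes with cosmological constant term}, arXiv:2012.10814.
\bibitem{P21} A. Paliathanasis, \emph{Quantum potentiality in inhomogeneous cosmology}, arXiv:2103.00802.
\bibitem{P25} A. Paliathanasis, \emph{Szekeres universes with GUP corrections}, arXiv:2502.11189.
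\bibitem{KS} C. Kiefer and T. Schmitz, \emph{Singularity avoidance for collapsing quantum dust in the Lema\^itre--Tolman--Bondi model}, arXiv:1904.13220.
\bibitem{GM} S. Gielen and L. Men\'endez-Pidal, \emph{Singularity resolution depends on the clock}, arXiv:2005.05357.
\bibitem{PS} N. Pinto-Neto and W. Struyve, \emph{Bohmian quantum gravity and cosmology}, arXiv:1801.03353.
\bibitem{FPS} F. T. Falciano, N. Pinto-Neto and W. Struyve, \emph{Wheeler--DeWitt quantization and singularities}, arXiv:1501.04181.
\bibitem{Koop} B. O. Koopman, Proc. Natl. Acad. Sci. USA \textbf{17}, 315 (1931).
\bibitem{Sud} E. C. G. Sudarshan, Pramana \textbf{6}, 117 (1976).
\bibitem{TC} M. Tsang and C. M. Caves, \emph{Evading quantum mechanics}, arXiv:1203.2317.
\bibitem{Sil} Z. K. Silagadze, \emph{Evading quantum mechanics \`a la Sudarshan}, arXiv:2308.08919.
\bibitem{BDGPZ} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi and N. Zangh\`i, \emph{On the global existence of Bohmian mechanics}, arXiv:quant-ph/9503013.
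\bibitem{TT} S. Teufel and R. Tumulka, \emph{Simple proof for global existence of Bohmian trajectories}, arXiv:math-ph/0406030.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, 1975), Section X.1.
\bibitem{Bohm} D. Bohm, Phys. Rev. \textbf{85}, 166 and 180 (1952).
\end{thebibliography}

\end{document}
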